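\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\title[Smoothness of invariant manifolds: a short proof]{A short proof of the smoothness of stable and unstable manifolds for stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Invariant manifolds, stochastic partial differential equations, Lyapunov--Perron method, Hadamard's lemma}

\begin{document}

\begin{abstract}
Duan, Lu and Schmalfu{\ss} constructed $C^k$ pseudo-stable and pseudo-unstable manifolds for evolution equations with linear multiplicative noise. We give a short proof of their theorem under the same gap conditions. The difference of two Lyapunov--Perron solutions satisfies an exact linear equation, and one linear contraction applied to this equation gains one derivative at a time. An example shows that a bound on the higher derivatives of the nonlinearity, tacit in the original, is needed in the one case where we impose it.
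\end{abstract}

\maketitle

\section{\bf Introduction}

The purpose of this paper is to simplify the proof of the invariant manifold theorem of Duan, Lu and Schmalfu{\ss} \cite{DLS2} for the Stratonovich equation
\begin{equation}\label{spde}
du=(Au+F(u))\,dt+u\circ dW .
\end{equation}
Here $e^{At}$ has an exponential dichotomy with exponents $\beta<\alpha$ and bound $K$, and $F$ vanishes at $0$ and has Lipschitz constant $L$. Put
\[
q(\gamma)=KL\Big(\frac1{\gamma-\beta}+\frac1{\alpha-\gamma}\Big),\qquad
J=\{\gamma\in(\beta,\alpha):q(\gamma)<1\}.
\]
Since $q$ is convex, $J$ is an open interval.

The results, stated in full in Sections 3--5, are as follows. If $\eta\in J$, then \eqref{spde} has global Lipschitz stable and unstable manifolds, made up of the solutions of exponential rate $\eta$. They are $C^1$ if $F$ is $C^1$, and they are $C^k$ if $F$ is $C^k$ and $\eta,2\eta,\dots,k\eta\in J$. If the solutions on the manifold decay, then $\eta\in J$ alone gives $C^k$ smoothness. The same proof handles additive noise.

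One hypothesis has to be made explicit. When $k\ge2$ and the solutions on the manifold are allowed to grow exponentially, we assume that $D^2F,\dots,D^kF$ are bounded. This is not stated in \cite{DLS2}, but such a bound is used there to place the higher order remainder in a weighted space. Without it the assertion is false (Example \ref{ex}). In the other cases we prove the theorem for \eqref{spde} with no such bound.

Existence is obtained by the classical Lyapunov--Perron argument. The simplification is in the proof of smoothness. For the Lyapunov--Perron solutions $u(t,\xi)$ we have an identity
\[
u(t,\xi)-u(t,\xi')=\Phi(t,\xi,\xi')(\xi-\xi'),
\]
where $\Phi$ solves a linear equation whose coefficient is an average of $DF$. If $u(t,\cdot)$ is $C^r$, so is the coefficient, and the contraction principle produces $\Phi$ directly in a space of $C^r$ functions. Then $Du(t,\xi)=\Phi(t,\xi,\xi)$ is $C^r$, so $u(t,\cdot)$ is $C^{r+1}$. We ask for smoothness only at each fixed $t$, with bounds in $t$, and never for smoothness of a map into a weighted space. As a result there is no remainder to estimate and no separate proof that the derivative is continuous. The first derivative is the case $r=0$ of the general step.

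Smoothness is the delicate part of the theory because the Lyapunov--Perron map need not be differentiable on a space of growing functions. The standard remedies are Henry's lemma \cite{Hen}, the fiber contraction theorem \cite{HP}, and contractions on scales of Banach spaces \cite{VG}; see also Irwin's method as developed in \cite{LW}. The proof in \cite{DLS2}, in the tradition of Chow and Lu \cite{CL}, estimates a Taylor remainder in five pieces with shifted exponents, then treats continuity, and then indicates how to repeat both steps at higher order. Closest to our aim is the elementary proof of P\"otzsche and Siegmund \cite{PS} for nonautonomous difference equations, which also avoids the three standard tools. Proofs of this last kind solve the formally differentiated equation, and must then verify that its solution is a derivative and is continuous. The identity above removes those verifications. For recent $C^1$ results under sharper gap conditions see \cite{CKO}, and for the Lipschitz unstable manifold of \eqref{spde} by the graph transform see \cite{DLS1}.

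Our ingredients are not new. Averaging the derivative along a segment is Hadamard's lemma, used for the dependence of solutions on initial data in \cite[Chapter V]{Har}. Slope functions and difference quotients of fixed points are used by Arora, Browne and Daners \cite[Section 7]{ABD} and by Gl\"ockner \cite{Glo}, for contractions that are smooth on a single Banach space. Rescaling a norm to make a triangular system contract is standard, as is removing the noise by the factor $e^{-W}$ (see \cite{CLR}). What we add is the application of the slope identity to the Lyapunov--Perron equation, in a space where the growth rate depends on the order of the derivative.

Section 2 fixes the setting. Section 3 constructs the stable manifold, Section 4 proves that it is smooth, and Section 5 treats the unstable manifold.

\section{\bf Stochastic PDEs and Random Dynamical Systems}

\subsection{Assumptions}
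Let $A$ generate a strongly continuous semigroup on a real separable Hilbert space $H$. Let $P^+$ and $P^-$ be complementary bounded projections commuting with $e^{At}$, with ranges $H^+$ and $H^-$. We suppose that $e^{At}$ is invertible on $H^+$, so that $e^{At}P^+$ is defined and strongly continuous for all real $t$. Set
\[
\Gamma(t)=\begin{cases}e^{At}P^-,&t\ge0,\\-e^{At}P^+,&t<0,\end{cases}
\qquad
\kappa(t)=\begin{cases}Ke^{\beta t},&t\ge0,\\Ke^{\alpha t},&t<0.\end{cases}
\]
The dichotomy assumption is $\|\Gamma(t)\|\le\kappa(t)$. The signs of $\beta<\alpha$ are arbitrary.

The map $F:H\to H$ satisfies $F(0)=0$, and $L>0$ is a Lipschitz constant either for $F$ or, as in \cite{DLS2}, for both $P^+F$ and $P^-F$. In either case
\begin{equation}\label{lip}
|\Gamma(t)(F(x)-F(y))|\le L\kappa(t)|x-y| .
\end{equation}
Note that
\begin{equation}\label{q}
L\int_\R\kappa(t)e^{-\gamma t}\,dt=q(\gamma)\qquad(\beta<\gamma<\alpha).
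\end{equation}

\subsection{The random dynamical system}
Let $\Omega$ be the set of continuous paths $\omega:\R\to\R$ with $\omega(0)=0$ and $\omega(t)/t\to0$ as $|t|\to\infty$, equipped with its Borel $\sigma$-algebra. It has full Wiener measure and is invariant under the shifts $\theta_\tau\omega=\omega(\cdot+\tau)-\omega(\tau)$. We take $W(t)=\omega(t)$.

Write $U(t,s)=e^{\omega(t)-\omega(s)}e^{A(t-s)}$. A \emph{solution} on an interval is a continuous function $u$ such that
\begin{equation}\label{mild}
u(t)=U(t,\tau)u(\tau)+\int_\tau^tU(t,s)F(u(s))\,ds
\end{equation}
for all $\tau\le t$ in that interval. Picard iteration gives a unique solution $u(t)=\phi(t,\omega,x)$ on $[0,\infty)$ with $u(0)=x$, and shows that $\phi$ is jointly measurable and adapted. If $u$ is a solution for $\omega$, then $u(\cdot+\tau)$ is a solution for $\theta_\tau\omega$. Hence $\phi$ is a cocycle.

This cocycle solves \eqref{spde}. Indeed, for fixed $t$ the adapted process
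\[
y(s)=e^{-W(s)}e^{A(t-s)}u(s)=e^{At}x+\int_0^se^{-W(r)}e^{A(t-r)}F(u(r))\,dr
\]
is $C^1$ on $[0,t]$. It\^o's product rule for $e^{W(s)}y(s)$ gives
\[
u(t)=e^{At}x+\int_0^te^{A(t-s)}\big(F(u(s))+\tfrac12u(s)\big)ds+\int_0^te^{A(t-s)}u(s)\,dW(s),
\]
which is the mild It\^o form of \eqref{spde}.

\subsection{The conjugated random PDE}
The results of \cite{DLS2} are also stated for
\begin{equation}\label{rpde}
v'=Av+z(\theta_t\omega)v+e^{-z(\theta_t\omega)}F(e^{z(\theta_t\omega)}v),
\qquad z(\omega)=-\int_{-\infty}^0e^s\omega(s)\,ds .
\end{equation}
(We write the nonlinearity with the signs that the conjugation requires.) Since $z(\theta_t\omega)=\omega(t)-\int_{-\infty}^te^{s-t}\omega(s)\,ds$, we have
\[
Z(t):=\int_0^tz(\theta_s\omega)\,ds=\omega(t)-z(\theta_t\omega)+z(\omega).
\]
Thus $v(t)=e^{-z(\theta_t\omega)}u(t)$ turns \eqref{mild} into the mild form of \eqref{rpde}, and $e^{-Z(t)}v(t)=e^{-z(\omega)}e^{-\omega(t)}u(t)$. The manifolds of \eqref{rpde}, which are defined with the weight $e^{-\eta t-Z(t)}$, are therefore those constructed below multiplied by $e^{-z(\omega)}$. So it suffices to treat \eqref{mild}.

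\subsection{Additive noise}\label{add}
Suppose that $du=(Au+F(u))dt+dW$, with $W$ now $H$-valued, has a stationary solution $u^*(\theta_t\omega)$ with continuous paths. The deviation from it satisfies
\[
v'=Av+G(\theta_t\omega,v),\qquad G(\omega,x)=F(u^*(\omega)+x)-F(u^*(\omega)).
\]
The proofs below apply to this equation if one deletes the factors $e^{\pm\omega(\cdot)}$ and reads $G(\theta_s\omega,\cdot)$ for $F$ at time $s$. The only exception is the compactness argument in case (b) of Theorems \ref{smooth} and \ref{usmooth}. It is replaced by assuming that $D^2F,\dots,D^kF$ are bounded; see Remark \ref{addex}.

\subsection{Invariant manifolds}
A family of nonempty closed sets $M(\omega)\subset H$ is a \emph{random set} if $\operatorname{dist}(x,M(\omega))$ is measurable in $\omega$ for each $x$. It is \emph{invariant} if $\phi(t,\omega,M(\omega))\subset M(\theta_t\omega)$ for $t\ge0$. An invariant random set that is the graph of a Lipschitz (or $C^k$) map $H^-\to H^+$ is a Lipschitz (or $C^k$) \emph{stable manifold}. Graphs of maps $H^+\to H^-$ give \emph{unstable manifolds}. All derivatives are Fr\'echet derivatives.

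\section{\bf Lipschitz Stable Manifolds}

In this section and the next, $I=[0,\infty)$ and $E=H^-$. For fixed $\omega$, let $C_\gamma$ be the Banach space of continuous $f:I\to H$ with
\[
|f|_\gamma=\sup_{t\in I}e^{-\gamma t-\omega(t)}|f(t)|<\infty,
\]
and let
\[
M^s(\omega)=\{u(0):u\in C_\eta\text{ is a solution on }I\}.
\]

\begin{theorem}\label{exist}
If $\eta\in J$, then $M^s(\omega)=\{\xi+h^s(\xi,\omega):\xi\in H^-\}$ is a Lipschitz stable manifold of \eqref{spde}. It does not depend on $\eta\in J$. Moreover $h^s(0,\omega)=0$ and
\[
\operatorname{Lip}h^s(\cdot,\omega)\le\frac{K^2L}{(\alpha-\eta)(1-q(\eta))}.
\]
\end{theorem}

\begin{proof}
For $\xi\in E$ and $f\in C_\eta$ define
\[
(S\xi)(t)=e^{\omega(t)}e^{At}\xi,\qquad
(\G f)(t)=\int_Ie^{\omega(t)-\omega(s)}\Gamma(t-s)f(s)\,ds .
\]
Then $|S\xi|_\eta\le K|\xi|$. By \eqref{q} and dominated convergence, $\G$ maps $C_\eta$ into itself. We claim that $u\in C_\eta$ is a solution if and only if
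\begin{equation}\label{LP}
u=S\xi+\G F(u)\quad\text{for some }\xi\in E .
\end{equation}

For $\tau\le t$, the operator $\Gamma(t-s)-e^{A(t-\tau)}\Gamma(\tau-s)$ equals $e^{A(t-s)}$ when $\tau<s<t$ and vanishes when $s\notin[\tau,t]$. Hence
\[
(\G f)(t)=U(t,\tau)(\G f)(\tau)+\int_\tau^tU(t,s)f(s)\,ds .
\]
So $u$ is a solution exactly when $y=u-\G F(u)\in C_\eta$ satisfies $y(t)=U(t,\tau)y(\tau)$ for all $\tau\le t$ in $I$. Every $y=S\xi$ does so. Conversely, for such a $y$,
\begin{equation}\label{hom}
|P^+y(0)|=|e^{-\omega(t)}e^{-At}P^+y(t)|\le Ke^{(\eta-\alpha)t}|y|_\eta\to0\quad(t\to\infty).
\end{equation}
Thus $y=S\xi$ with $\xi=y(0)\in E$, and the claim follows.

By \eqref{lip} and \eqref{q}, $|\G F(u)-\G F(v)|_\eta\le q(\eta)|u-v|_\eta$. Therefore \eqref{LP} has a unique solution $u(\cdot,\xi)\in C_\eta$ for each $\xi\in E$. It satisfies $u(\cdot,0)=0$ and
\begin{equation}\label{ulip}
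|u(\cdot,\xi)-u(\cdot,\xi')|_\eta\le\frac{K}{1-q(\eta)}|\xi-\xi'| .
\end{equation}
The spaces $C_\gamma$ are nested, so by uniqueness $u(\cdot,\xi)$ is the same for all $\eta\in J$. By the claim, $M^s(\omega)$ is the graph of
\begin{equation}\label{h}
h^s(\xi,\omega)=u(0,\xi)-\xi=\int_Ie^{-\omega(s)}\Gamma(-s)F(u(s,\xi))\,ds\in H^+ .
\end{equation}
The Lipschitz bound follows from \eqref{lip} and \eqref{ulip}.

The iterates of \eqref{LP} starting from $0$ are measurable in $(t,\omega)$, so $h^s(\xi,\cdot)$ is measurable. The distance from $x$ to the closed set $M^s(\omega)$ is the infimum of $|x-\xi-h^s(\xi,\omega)|$ over a countable dense set of $\xi$, and is thus measurable too. Finally, if $u\in C_\eta$ is a solution for $\omega$ and $\tau\ge0$, then $u(\cdot+\tau)$ is a solution for $\theta_\tau\omega$. It lies in the corresponding space $C_\eta$, since the shift changes the weight by a constant factor. This proves invariance.
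\end{proof}

\section{\bf Smoothness of Stable Manifolds}

\begin{theorem}\label{smooth}
Let $\eta\in J$ and let $F$ be $C^k$, $k\ge1$. Then $h^s(\cdot,\omega)$ is $C^k$ for every $\omega\in\Omega$ in each of the following cases:
\begin{itemize}
\item[(a)] $k=1$;
\item[(b)] $\eta\le0$;
\item[(c)] $k\eta\in J$ and $D^2F,\dots,D^kF$ are bounded.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\omega$ and $\xi_0\in E$. Below, $C$ denotes constants that do not depend on time or on $\xi,\xi'$. We first choose a number $\sigma$ and an open ball $V\subset E$ about $\xi_0$ such that
\begin{gather}
\eta+j\sigma\in J\quad(0\le j<k),\qquad e^{\eta t+\omega(t)}\le Ce^{\sigma t}\quad(t\in I),\label{sigma}\\
\begin{gathered}
DF,\dots,D^kF\text{ are bounded on the union of}\\
\text{the segments }[u(t,\xi),u(t,\xi')],\quad t\in I,\ \xi,\xi'\in V.
\end{gathered}\label{bdd}
\end{gather}
In cases (a) and (c), take $\sigma$ slightly larger than $\eta$ and any $V$. This works because $J$ is an open interval, $\omega(t)=o(|t|)$, and $F$ is Lipschitz. In case (b) we may assume $\eta<0$, as $J$ is open, and we take $\sigma=0$. Then $u(t,\xi_0)\to0$, so this orbit has compact closure, and the continuous maps $DF,\dots,D^kF$ are bounded within some positive distance of it. By \eqref{ulip}, $|u(t,\xi)-u(t,\xi_0)|\le C|\xi-\xi_0|$ on $I$, so \eqref{bdd} holds for small $V$.

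We prove by induction on $r=0,\dots,k$ that
\begin{equation}\label{ind}
u(t,\cdot)\in C^r(V),\qquad\|D^ju(t,\xi)\|\le Ce^{j\sigma t}\quad(t\in I,\ \xi\in V,\ 1\le j\le r).
\end{equation}
For $r=k$ and $t=0$ this is the theorem, by \eqref{h}. For $r=0$ it only asserts continuity, which follows from \eqref{ulip}. Assume \eqref{ind} for some $r<k$.

For $p=(\xi,\xi')\in V\times V$ put
\[
B(t,p)=\int_0^1DF\big(\lambda u(t,\xi)+(1-\lambda)u(t,\xi')\big)\,d\lambda .
\]
This operator is continuous in $t$ and $C^r$ in $p$. By the chain rule, the $j$th derivative of the integrand in $p$ is a sum of terms, each consisting of a derivative of $F$ of order at most $j+1\le k$ applied to derivatives of $u$ of total order $j$. So \eqref{bdd} and \eqref{ind}, together with \eqref{lip}, give
\begin{equation}\label{B}
\|D^jB(s,p)\|\le Ce^{j\sigma s}\quad(0\le j\le r),\qquad\|\Gamma(t)B(s,p)\|\le L\kappa(t).
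\end{equation}

Let $X$ be the space of maps $\Phi:I\times(V\times V)\to\mathcal L(E,H)$ that are strongly continuous in $t$, are $C^r$ in $p$ in operator norm, and satisfy
\[
[\Phi]_j:=\sup_{t,p}\,e^{-(\eta+j\sigma)t-\omega(t)}\|D^j\Phi(t,p)\|<\infty\qquad(0\le j\le r).
\]
We claim that some $\Phi\in X$ solves the linear equation
\begin{equation}\label{slope}
\Phi=S+\G(B\Phi),
\end{equation}
where both sides are evaluated at each $p$ and on each vector of $E$.

Grant this for the moment. Subtracting the equations \eqref{LP} for $\xi$ and $\xi'$, we see that $w=u(\cdot,\xi)-u(\cdot,\xi')$ satisfies
\[
w=S(\xi-\xi')+\G(B(\cdot,p)w).
\]
By \eqref{slope}, so does $\Phi(\cdot,p)(\xi-\xi')$. Both functions lie in $C_\eta$, where $w\mapsto\G(B(\cdot,p)w)$ has norm at most $q(\eta)<1$ by \eqref{B}. Hence they agree:
\[
u(t,\xi)-u(t,\xi')=\Phi(t,\xi,\xi')(\xi-\xi').
\]
As $\Phi(t,\cdot)$ is norm continuous, $u(t,\cdot)$ is differentiable and $Du(t,\xi)=\Phi(t,\xi,\xi)$. The right side is $C^r$ in $\xi$, and by \eqref{sigma}
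\[
\|D^{j+1}u(t,\xi)\|\le Ce^{(\eta+j\sigma)t+\omega(t)}\le Ce^{(j+1)\sigma t}\qquad(0\le j\le r).
\]
This is \eqref{ind} for $r+1$.

It remains to prove the claim. For any $\varepsilon\in(0,1)$, the norm $\|\Phi\|_X=\sum_{j=0}^r\varepsilon^j[\Phi]_j$ makes $X$ a Banach space, since a Cauchy sequence converges with its derivatives uniformly in $p$ and locally uniformly in $t$. Also $S\in X$. By Leibniz' rule, $D^j(B\Phi)$ is $B\,D^j\Phi$ plus products of $D^{j-i}B$ and $D^i\Phi$ with $i<j$. So \eqref{B} gives a constant $C_1$, independent of $\Phi$ and $\varepsilon$, with
\[
\|\Gamma(t-s)D^j(B\Phi)(s,p)\|\le L\kappa(t-s)\,e^{(\eta+j\sigma)s+\omega(s)}\Big([\Phi]_j+C_1\sum_{i<j}[\Phi]_i\Big).
\]
This bound does not depend on $p$. After multiplication by $e^{\omega(t)-\omega(s)}$ it is integrable in $s$, because $\eta+j\sigma\in J$. By dominated convergence, $\G(B\Phi)(t,\cdot)$ is $C^r$ in operator norm and may be differentiated under the integral sign.\footnote{The integrals are taken on fixed vectors. On fixed vectors the derivatives of the integrand are measurable in $s$, being limits of difference quotients. The operator norms to which dominated convergence is applied are then measurable because $E$ is separable.} It is strongly continuous in $t$ because $\G$ preserves $C_\eta$. With $q_*=\max_{0\le j\le r}q(\eta+j\sigma)<1$, formula \eqref{q} now yields
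\[
[\G(B\Phi)]_j\le q_*\Big([\Phi]_j+C_1\sum_{i<j}[\Phi]_i\Big).
\]
Multiplying by $\varepsilon^j$ and summing, we get
\[
\|\G(B\Phi)\|_X\le q_*\Big(1+\frac{C_1\varepsilon}{1-\varepsilon}\Big)\|\Phi\|_X .
\]
For small $\varepsilon$ the factor is less than $1$, and the contraction principle solves \eqref{slope}.
\end{proof}

Cases (a)--(c) cover the hypotheses of \cite[Theorems 4.1 and 4.2]{DLS2}, except when $k\ge2$, $\eta>0$ and some higher derivative of $F$ is unbounded. In that situation the conclusion can fail.

\begin{example}\label{ex}
Let $\rho:\R\to(0,\infty)$ be smooth with $|\rho'|\le1$, and put
\[
f(a,b)=\sqrt{b^2+\rho(a)^2}-\rho(a).
\]
Then $f$ is smooth, nonnegative and even in $b$, and $|\nabla f|\le\sqrt2$. Also $f(a,0)=0$, and $f(a,b)/b^2\to1/(2\rho(a))$ as $b\to0$. On $H=\R^3$ take
\[
A=\operatorname{diag}(1,1,5),\qquad F(a,b,y)=\big(0,0,\tfrac13f(a,b)\big),\qquad\rho(a)=e^{-a^2}.
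\]
With $\beta=1$, $\alpha=5$, $K=1$ and $L=\frac12$ we have $q(2)=q(4)=\frac23$. So the gap conditions hold for $\eta=2$ and $k=2$. Writing $\ell(t)=e^{t+\omega(t)}$, formula \eqref{h} reads
\[
h^s((1,b),\omega)=-\frac13\int_0^\infty e^{-5t-\omega(t)}f(\ell(t),\ell(t)b)\,dt .
\]
This function of $b$ is even and vanishes at $0$, so it would be $O(b^2)$ if it were $C^2$. But $\ell(t)\ge e^{t/2}$ for large $t$, and Fatou's lemma gives
\[
\liminf_{b\to0}\frac{-h^s((1,b),\omega)}{b^2}\ge\frac16\int_0^\infty e^{-5t-\omega(t)}\ell(t)^2e^{\ell(t)^2}\,dt=\infty .
\]
Thus $h^s(\cdot,\omega)$ is not $C^2$ for any $\omega$. For an infinite dimensional example, add to $H^-$ a summand on which $A$ is the identity and which $F$ ignores.
\end{example}

\begin{remark}\label{addex}
With additive noise the bound cannot be dropped even for $\eta<0$. Take $F$ of the same form, $A=\operatorname{diag}(-5,-5,-1)$, $\eta=-2$, and noise in the first coordinate only. Then $u^*=(a^*,0,0)$, where $a^*$ is a stationary Ornstein--Uhlenbeck process. For $h^s((0,b),\omega)$, the last integral above becomes $\int_0^\infty e^{-9t}\rho(a^*(\theta_t\omega))^{-1}dt$. By ergodicity, for each integer $m\ge1$ there is a $T_m$ such that, with probability at least $1-1/m$, we have $a^*(\theta_t\omega)\ge m$ throughout some unit subinterval of $[0,T_m]$. Choose $\rho$ with $\rho\le e^{-9T_m}/m$ on $[m,\infty)$ for every $m$. The integral is then almost surely infinite.
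\end{remark}

\section{\bf Smooth Unstable Manifolds}

Now let $I=(-\infty,0]$ and $E=H^+$. Define $C_\gamma$, $S$ and $\G$ by the same formulas as in Section 3, and set
\[
M^u(\omega)=\{u(0):u\in C_\eta\text{ is a solution on }I\}.
\]

\begin{theorem}\label{uexist}
If $\eta\in J$, then $M^u(\omega)=\{\xi+h^u(\xi,\omega):\xi\in H^+\}$ is a Lipschitz unstable manifold of \eqref{spde}. It does not depend on $\eta\in J$. Moreover $h^u(0,\omega)=0$ and
\[
\operatorname{Lip}h^u(\cdot,\omega)\le\frac{K^2L}{(\eta-\beta)(1-q(\eta))}.
\]
\end{theorem}

\begin{theorem}\label{usmooth}
Let $\eta\in J$ and let $F$ be $C^k$, $k\ge1$. Then $h^u(\cdot,\omega)$ is $C^k$ for every $\omega\in\Omega$ in each of the following cases:
\begin{itemize}
\item[(a)] $k=1$;
\item[(b)] $\eta\ge0$;
\item[(c)] $k\eta\in J$ and $D^2F,\dots,D^kF$ are bounded.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of both theorems]
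The proofs of Theorems \ref{exist} and \ref{smooth} use the direction of time in four places only.

First, \eqref{hom} is replaced by
\[
|P^-y(t)|=|U(t,\tau)P^-y(\tau)|\le Ke^{\beta t+\omega(t)}e^{(\eta-\beta)\tau}|y|_\eta\to0\quad(\tau\to-\infty).
\]
So $y$ takes values in $H^+$, where $e^{At}$ is invertible, and again $y=S\xi$ with $\xi=y(0)\in E$.

Second, the integral in \eqref{h} now lies in $H^-$. Its Lipschitz bound uses $\int_I\kappa(-s)e^{\eta s}\,ds=K/(\eta-\beta)$.

Third, to prove invariance we continue a solution on $I$ forward to time $\tau$ by the cocycle before shifting it.

Fourth, to obtain \eqref{sigma} and \eqref{bdd} we take $\sigma$ slightly smaller than $\eta$ in cases (a) and (c). In case (b) we may assume $\eta>0$ and take $\sigma=0$; then $u(t,\xi_0)\to0$ as $t\to-\infty$, and the same compactness argument applies. The induction is unchanged.
\end{proof}

Replacing $A$, $F$, $\eta$ and $\omega(t)$ by $-A$, $-F$, $-\eta$ and $\omega(-t)$ in Example \ref{ex} shows that the bound in Theorem \ref{usmooth}(c) cannot be omitted either.

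\end{document}
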